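\documentclass[aps,prl,nofootinbib,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\met}{\mathsf{g}}

\begin{document}

\title{Squeezing and stability of cosmological coherent states in loop quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This letter decides whether the cosmological coherent states of lattice Loop Quantum Gravity are stable under Thiemann's Euclidean and Lorentzian scalar constraints, built from the exact volume operator. We prove that along any finite stretch of the classical trajectory, the bounce included, the evolved state equals a squeezed state up to a norm error $\Oh(\sqrt t)$, where $t$ is the semi-classicality parameter. Bounded observables therefore follow the effective dynamics. The coherent states themselves are unstable, although they pass the Quantum Speed Limit test. We compute the limit of their fidelity with the evolved state and show that, except at finitely many instants, it is exponentially small in the number of vertices, also after the Gauss constraint is solved. In addition, we obtain the leading variance of both constraints and prove that the Euclidean one is essentially self-adjoint.
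\end{abstract}

\maketitle

Loop Quantum Cosmology quantizes only the homogeneous degrees of freedom of gravity. Its sharply peaked states pass through a bounce along the trajectories of an effective Hamiltonian \cite{APS}. Whether Loop Quantum Gravity (LQG) behaves in the same way becomes a precise question on a fixed cubic lattice \cite{AQG}. There, the gauge coherent states (GCS) \cite{Hall,TW} can be peaked on flat isotropic cosmology, and the expectation value of Thiemann's scalar constraint \cite{QSD} again yields a bouncing effective Hamiltonian \cite{DL}.

Much less is known about the evolution of these states. Expectation values are available to next-to-leading order \cite{LR20,ZSH}, and off-diagonal matrix elements of the volume have recently been expanded with error control \cite{LL}. The effective equations arise as stationary points of a path integral \cite{HL}, and the classical lattice flow preserves isotropy \cite{KL}. That the quantum evolution follows this flow is conjectured in \cite{DLP,KL}, with support from single-vertex models \cite{ZLLM,Kis,Mak}. Exact stability of coherent states is known to be a restrictive requirement \cite{ZT}. The work closest to ours is that of Liegener and Rudnicki \cite{LR}, who turned the quantum speed limit (QSL) into a necessary condition for stability. They found that the GCS satisfy it for the Euclidean constraint at very short times. Stability over times in which the geometry changes was left open, as was the Lorentzian case.

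In this letter we answer both questions. We first construct a family that is stable to every order in the semi-classicality parameter, and then compare the GCS with it. The construction follows the wave packet method of Hepp and Hagedorn \cite{Hepp,Hag,CR}. The standard theorems of that method assume a smooth Hamiltonian, whereas the scalar constraint contains nested commutators with a volume that is singular on degenerate geometries. We deal with this by extending the volume expansion of Giesel and Thiemann \cite{GT} to an estimate in norms which are strong enough to survive the commutators. The proofs are given in the Supplemental Material (SM).

\textit{Necessary and sufficient conditions for stability.}---Let $\Phi_\tau$ be a family of target states and let $\Phi(\tau)=e^{-i\tau\hat C/\hbar}\Phi_0$. As in \cite{LR}, put
\begin{align}
W(\tau',\tau)=|\langle\Phi(\tau'),\Phi_\tau\rangle|^2,\quad A=\arccos\sqrt W .
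\end{align}
Stability means $W(\tau,\tau)\approx1$. The test of \cite{LR}, which rests on the Mandelstam--Tamm bound \cite{MT}, reads
\begin{align}\label{qsl}
A(\tau,\tau)\ge A(0,\tau)-\tau\,\Delta_{\Phi_0}\hat C/\hbar ,
\end{align}
where $\Delta$ denotes the standard deviation. It can only exclude stability. For the converse direction we use Duhamel's inequality
\begin{align}\label{duhamel}
\|\Phi(\tau)-\Phi_\tau\|\le\frac1\hbar\int_0^\tau\!d\tau'\,\|(\hat C-i\hbar\partial_{\tau'})\Phi_{\tau'}\| ,
\end{align}
which follows by differentiating $e^{i\tau\hat C/\hbar}\Phi_\tau$. If the targets are smooth wave functions, the right hand side is the same for all self-adjoint extensions of $\hat C$.

\textit{Scalar constraints on a cubic lattice.}---We take a periodic cubic lattice with $M^3$ vertices, $M\ge3$, and $\mathcal H=\bigotimes_eL_2({\rm SU}(2))$. We identify $\mathbb R^3$ with $\mathfrak{su}(2)$ through $\tau_K=-i\sigma_K/2$. For a vertex $v$ and $i\in\{\pm1,\pm2,\pm3\}$, let $\hat h_{v,i}$ be the holonomy leaving $v$ in direction $i$, and let $R^K$ generate its left multiplication by $e^{\sigma\tau_K}$. We use the dimensionless flux $\hat p^K_{v,i}=-itR^K$ with $0<t\le1$, so that the physical flux is $\hbar\kappa\beta\hat p/(2t)$. Here $\kappa$ is the gravitational coupling and $\beta$ the Immirzi parameter. With $\hat E_{v,a}=(\hat p_{v,a}-\hat p_{v,-a})/2$, the Ashtekar--Lewandowski volume \cite{AL} is
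\begin{align}
\hat V=\sum_v|\hat Q_v|^{1/2},\quad \hat Q_v=\epsilon_{IJK}\hat E^I_{v,1}\hat E^J_{v,2}\hat E^K_{v,3}.
\end{align}
Let $\hat h_{v,ij}$ be the plaquette holonomy at $v$ and set $\hat e_{v,k}[\hat O]=\frac it\hat h_{v,k}[\hat h^{-1}_{v,k},\hat O]$. The graph-preserving forms of Thiemann's operators at unit lapse are
\begin{align}
\hat H_E&=-\frac14\Sym\sum_{v,ijk}\epsilon(i,j,k)\tr\big(\hat h_{v,ij}\,\hat e_{v,k}[\hat V]\big),\label{HE}\\
\hat H_L&=\hat H_E+\frac{1+\beta^2}{2\beta^2}\Sym\sum_{v,ijk}\epsilon(i,j,k)\nonumber\\
&\qquad\times\tr\big(\hat e_{v,i}[\hat K]\,\hat e_{v,j}[\hat K]\,\hat e_{v,k}[\hat V]\big).\label{HL}
\end{align}
Here $\hat K=[\hat V,\hat H_E]/(it)$, $\Sym\hat O=(\hat O+\hat O^\dagger)/2$, and $\epsilon(i,j,k)\in\{0,\pm1\}$ is the orientation of the three directions. Both operators are defined on smooth wave functions. We write $\hat H$ for either of them, and $H$ for the classical function obtained by replacing $[\cdot,\cdot]/(it)$ with the Poisson bracket. It is smooth on the set $\mathcal U$ where all $Q_v$ and all fluxes are nonzero.

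In Sec.~\ref{S:sa} of the SM we prove that $\hat H_E$ is \emph{essentially self-adjoint}, so that its evolution is unambiguous, and that $\hat H_L$ has self-adjoint extensions. Everything below holds for each extension.

The $t$-independent constraint in the normalization of \cite{LR} is $\hat C=\sqrt{2\hbar\beta/(\kappa t)}\,\hat H$. Hence
\begin{align}\label{time}
e^{-i\tau\hat C/\hbar}=e^{-is\hat H/t},\qquad s=\tau\sqrt{2\beta t/(\hbar\kappa)} .
\end{align}
The geometry changes by a finite amount when $s$ is of order one, so we let $t\to0$ with $s$ in a bounded interval.

\textit{Coherent states and their variance.}---The GCS $\Psi^t_m$ at a phase space point $m=(h_e,p_e)_e$ is the normalized product over the edges of
\begin{align}\label{gcs}
\rho_t(e^{ip_e}h_eg_e^{-1}),\quad \rho_t=\sum_j(2j+1)e^{-tj(j+1)/2}\tr^{(j)} .
\end{align}
The cosmological states $\Psi^t_z$, with $z=\xi-i\eta$ and $\eta>0$, correspond to $h_{v,a}=e^{-\xi\tau_a}$ and $p_{v,a}=\eta\tau_a$. At these points $H=3M^3\sqrt\eta\,u(\xi)$, where \cite{DL}
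\begin{align}\label{u}
u_E=\sin^2\xi,\qquad u_L=\sin^2\xi-\frac{1+\beta^2}{4\beta^2}\sin^22\xi .
\end{align}
The classical flow preserves this set of points \cite{KL} and reads\footnote{The orientation of time is that of the Schr\"odinger equation for (\ref{HE}). The opposite orientation, used in \cite{LR}, amounts to $\hat C\to-\hat C$.}
\begin{align}\label{eom}
\dot\xi=-\frac{u}{2\sqrt\eta},\qquad\dot\eta=\sqrt\eta\,u' ,
\end{align}
where the dot is $d/ds$. By a cosmological trajectory we mean a solution with $\varepsilon=\sqrt\eta\,u\ne0$. It exists for all $s$ and $\eta$ stays away from zero (Sec.~\ref{S:cl}).

For both constraints we find in Sec.~\ref{S:gcs} that
\begin{align}\label{var}
(\Delta_{\Psi^t_z}\hat C)^2=\frac{3M^3\hbar\beta}{\kappa}\Big(\eta\,u'^2+\frac{u^2}{4\eta}\Big)+\Oh(t).
\end{align}
Up to $\Oh(t)$, this equals $\hbar^2(\partial_\tau A(0,\tau)|_{0^+})^2$ for the targets $\Phi_\tau=\Psi^t_{z(s)}$. Thus the two terms on the right of (\ref{qsl}) have the same initial slope at leading order, and the short-time test is passed whatever the function $u$. In the Euclidean case the leading term of (\ref{var}) is
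\begin{align*}
\frac{3M^3\beta\hbar}{2^7\eta\kappa}\sin^2\xi\,\big(16+256\eta^2+(256\eta^2-16)\cos2\xi\big).
\end{align*}
The computer-algebra result of \cite{LR} has $17$ in place of $16$, and this difference is exactly the margin reported there. We have not repeated that computation and cannot say where the difference arises. Our derivation is analytic and insensitive to factor ordering.

\textit{A stable family.}---Around $m=(h,p)$ we use the coordinates $g_e=e^{x_e}h_e$, where $x\in\mathbb R^n$ and $n=9M^3$. The Haar measure becomes $J(x)dx$. If the momentum conjugate to $x$ is written as $p+k$, then $Z=(x,k)$ are canonical coordinates centred at $m$. To a Schwartz function $\phi$ on $\mathbb R^n$ we associate the wave packet
\begin{align}\label{packet}
(I_m\phi)(g)=t^{-n/4}\frac{\chi(x)}{\sqrt{J(x)}}\,e^{ip\cdot x/t}\,\phi(x/\sqrt t),
\end{align}
where the smooth cut-off $\chi$ is supported in $|x|<1$ and equals one near $0$. A centred, normalized Gaussian $\phi$ has a Wigner function $\pi^{-n}e^{-\met(Z,Z)}$, and the metric $\met$ determines it up to a phase. At leading order the GCS is the Gaussian packet with
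\begin{align}\label{metric}
\met_m(Z,Z)=\sum_e\Big(x_{e\parallel}^2+k_{e\parallel}^2+a_ex_{e\perp}^2+\frac{k_{e\perp}^2}{a_e}\Big).
\end{align}
Here $\parallel$ and $\perp$ refer to the direction of $p_e$, and $a_e=\frac{|p_e|}2\coth\frac{|p_e|}2$.

Let $m(s)$, $|s|\le s_0$, be any classical trajectory of $H$ in $\mathcal U$, symmetric or not, and let $F(s)$ be the linearized flow along it. In Sec.~\ref{S:prop} we construct a real phase $S(s)$ and $t$-independent profiles $\phi_r(s)$ such that, for every $N\ge1$,
\begin{align}\label{prop}
\Big\|e^{-is\hat H/t}\Psi^t_{m(0)}-e^{iS/t}\sum_{r<N}t^{r/2}I_{m(s)}\phi_r(s)\Big\|\le c\,t^{N/2}.
\end{align}
The leading profile $\phi_0(s)$ is the normalized Gaussian with the transported metric $\met_{m(0)}(F^{-1}\cdot,F^{-1}\cdot)$, and the other profiles are polynomial multiples of it. The constant $c$ depends on $N$, $M$, $\beta$ and the trajectory, but not on $t$ or on the self-adjoint extension. Taking $N=1$, we see that the squeezed states $I_{m(s)}\phi_0(s)$ form a stable family, with fidelity $1-\Oh(t)$.

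\textit{Fidelity of the cosmological coherent states.}---We now return to the targets of \cite{LR}, namely $\Phi_\tau=\Psi^t_{z(s)}$ on a cosmological trajectory. Let $\lambda_i$ be the singular values of $F(s)$ with respect to the metrics $\met_{m(0)}$ and $\met_{m(s)}$. Then, uniformly on bounded intervals of $s$ (Sec.~\ref{S:fid}),
\begin{align}\label{W0}
W(\tau,\tau)=W_0(s)+\Oh(t),\quad W_0=\prod_i\sqrt{\frac{2\lambda_i}{1+\lambda_i^2}} .
\end{align}
Since $W_0=1-\Oh(s^2)$, the GCS are stable as long as $s\to0$, that is, for $\tau\ll\sqrt{\hbar\kappa/(\beta t)}$.

This time scale cannot be extended, and the variance alone suffices to see it. Let $\Delta_s^2$ be the leading term of (\ref{var}) at $z(s)$. We show that
\begin{align}\label{bound}
W_0(s)\le\frac{2\Delta_0\Delta_s}{\Delta_0^2+\Delta_s^2} .
\end{align}
The reason is that the evolution conserves the variance of $\hat C$, while the variance in the target state changes. For both constraints $\Delta_s=\Delta_0$ holds at only finitely many $s$, and in the Euclidean case at no more than three besides $s=0$. At all other times $W_0<1$, so \emph{the cosmological coherent states are not stable}. Moreover, $W_0\to0$ as $|s|\to\infty$.

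For example, start the Euclidean evolution at the bounce $\xi=\pi/2$, and let the scale factor $\sqrt\eta$ grow by a factor $\alpha$. Then $\sin^2\xi=1/\alpha$ and
\begin{align}
\Delta_s^2/\Delta_0^2=16\,\eta(0)^2(\alpha-1)+\alpha^{-4}.
\end{align}
For $\eta(0)=1$ and $\alpha=2$ this gives $W_0\le8\sqrt{257}/273<0.47$ on every lattice.

The inhomogeneous modes make the loss much larger. Whenever $\Delta_s\ne\Delta_0$, the limit
\begin{align}\label{rate}
\Gamma(s)=-\lim_{M\to\infty}M^{-3}\ln W_0(s)
\end{align}
exists and is strictly positive.

\textit{Implementation of the Gauss constraint.}---The GCS are not gauge invariant, so the loss of fidelity might be suspected to occur only in unphysical directions. In Sec.~\ref{S:gauss} we exclude this. Let $\Pi$ project onto the common kernel of the Gauss constraints $\hat G_v=\sum_i\hat p_{v,i}$. Replace all states by their normalized projections, and take any self-adjoint extension of $\hat H$ in $\Pi\mathcal H$. On cosmological trajectories, (\ref{prop}) with $N=1$ remains true. The fidelity converges to the product in (\ref{W0}), now formed with the linearized flow on the Gauss-reduced phase space. This limit again obeys (\ref{bound}), and its rate (\ref{rate}) is again positive.

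\textit{Further applications.}---Equation (\ref{prop}) proves the effective dynamics conjecture \cite{DLP,KL} for bounded observables. Let $\hat O$ be the volume, a flux component or a Wilson loop, with classical counterpart $O$. For every bounded Lipschitz function $f$,
\begin{align}\label{eff}
\langle f(\hat O)\rangle_{\Phi(\tau)}=f\big(O(m(s))\big)+\Oh(\sqrt t).
\end{align}
In particular, the probability distribution of the volume concentrates on the effective value before, at and after the bounce.

So far $t$ was sent to zero at fixed $M$. For the unprojected GCS we also have a bound which is uniform in $M$ and does not depend on the form of the dynamics. Put $\sigma^2=1+2\eta\coth\eta$, and define $\sigma'$ in the same way for a second label $z'$. For every $w>2\sigma\sigma'/(\sigma^2+\sigma'^2)$ there is a $t_0>0$ such that
\begin{align}\label{uniform}
|\langle\Psi^t_{z'},\hat U\Psi^t_z\rangle|^2\le w^{3M^3/2}
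\end{align}
for all $t<t_0$, all even $M$, and every unitary $\hat U$ that commutes with the gauge transformations (Sec.~\ref{S:uni}). If $\eta'\ne\eta$, one can take $w<1$. Hence no gauge-invariant regularization can keep this family stable while the universe expands.

\textit{Conclusions.}---On a fixed lattice, a cosmological coherent state follows the effective trajectory but does not keep its shape. It is squeezed by the linearized classical flow, whose effect enters the fidelity at order $s^2\propto t\tau^2$ and is therefore missed by the leading order of the QSL. Where stable states are needed, the packets in (\ref{prop}) can take the place of the GCS.

Several questions remain. We have not tracked how the constant in (\ref{prop}) grows with $M$ or with time, so we make no claim about the continuum limit. A norm estimate does not control expectation values of unbounded operators, and (\ref{eff}) does not cover $\langle\hat V\rangle$ itself. We do not know whether $\hat H_L$ is essentially self-adjoint. Finally, graph-changing constraints and the diffeomorphism constraint lie outside our setting.

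\clearpage
\onecolumngrid
\setcounter{secnumdepth}{1}
\begin{center}
\textbf{Supplemental Material for \textit{Squeezing and stability of cosmological coherent states\\ in loop quantum gravity}}
\end{center}

\section{Self-adjointness of the constraints}\label{S:sa}

We keep $t$ fixed. For Hermitian matrices $X,Y$ of any size,
\begin{align}\label{holder}
\big\||X|^{1/2}-|Y|^{1/2}\big\|\le c\,\|X-Y\|^{1/2}
\end{align}
with a universal constant. This is a special case of a theorem in \cite{AP}. It also follows directly from $|x|^{1/2}\propto\int_0^\infty(1-\cos\omega x)\,\omega^{-3/2}d\omega$ and $\|\cos\omega X-\cos\omega Y\|\le\min(2,\omega\|X-Y\|)$.

Let $\mathcal H_{\le j}$ be the finite-dimensional space on which all spins are at most $j$. The fluxes preserve it and have norm $\Oh(1+j)$ there. Regard $\hat h=\hat h_{v,i}$ as a unitary on $\mathbb C^2\otimes\mathcal H$. Then $\hat h\hat p^K_{v,i}\hat h^{-1}=\hat p^K_{v,i}+it\tau_K$, and $\hat h$ commutes with the other five fluxes at $v$. So $\hat h\hat Q_v\hat h^{-1}$ preserves $\mathbb C^2\otimes\mathcal H_{\le j}$ and differs from $\hat Q_v$ by a term quadratic in the fluxes. With $\hat V_v=|\hat Q_v|^{1/2}$, inequality (\ref{holder}) shows that $\hat V_v-\hat h\hat V_v\hat h^{-1}$ has norm $\Oh(1+j)$ on this space. If $v'$ is the other end of the edge, then
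\begin{align}
\hat h[\hat h^{-1},\hat V]=(\hat V_v-\hat h\hat V_v\hat h^{-1})-\hat h\,(\hat V_{v'}-\hat h^{-1}\hat V_{v'}\hat h)\,\hat h^{-1}.
\end{align}
The second bracket has the same form as the first, because $\hat h^{-1}=\hat h_{v',-i}$.

Holonomies are bounded and change a spin by $1/2$. Hence $\hat H_E$ maps $\mathcal H_{\le j}$ into $\mathcal H_{\le j+b}$ with norm at most $c(1+j)$, for fixed $b$ and $c$. For a unit vector $\psi\in\mathcal H_{\le j}$ we obtain
\begin{align}
\|\hat H_E^N\psi\|\le c^N\prod_{r<N}(1+j+rb)\le\big(c(1+j+b)\big)^NN!\,.
\end{align}
These vectors are therefore analytic for $\hat H_E$. By Nelson's theorem, a symmetric operator with a dense set of analytic vectors is essentially self-adjoint \cite{RS}.

For $\hat H_L$, consider the unitary that reflects one lattice axis. It reverses the signs of the $\hat Q_v$ and of $\epsilon(i,j,k)$. It thus fixes $\hat V$ and reverses the signs of $\hat H_E$, $\hat K$ and $\hat H_L$. Consequently it exchanges the two deficiency spaces of $\hat H_L$, so self-adjoint extensions exist. The reflection commutes with $\Pi$, and the same argument applies in $\Pi\mathcal H$.

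\section{Cosmological trajectories}\label{S:cl}

We recall the symmetry argument of \cite{KL} and check (\ref{u}) in our conventions. Consider the group generated by the lattice translations and by the proper cubic rotations, each combined with the corresponding constant gauge rotation. It acts by canonical transformations and preserves $V$, $K$, $H_E$ and $H_L$. At a fixed point, $h_{v,a}$ and $p_{v,a}$ do not depend on $v$, commute with $e^{\pi\tau_a/2}$, and are related by cyclic permutations. So the fixed points are exactly the isotropic points.

The flow of an invariant function $f$ preserves the fixed point set, on which $\{\eta,\xi\}=1/(3M^3)$. If $\bar f$ is the restriction of $f$, we therefore have
\begin{align}
e_{v,\pm a}[f]=\{h_{v,\pm a},f\}\,h^{-1}_{v,\pm a}=\pm\frac{\partial_\eta\bar f}{3M^3}\,\tau_a .
\end{align}
From $\bar V=M^3\eta^{3/2}$ we get $e_{v,a}[V]=\frac12\sqrt\eta\,\tau_a$. Multiplying the four holonomies of a plaquette gives $\tr(h_{v,12}\tau_3)=-\frac12\sin^2\xi$. The 48 nonzero terms at a vertex in (\ref{HE}) are equal, so $\bar H_E=3M^3\sqrt\eta\sin^2\xi$. Next, $\bar K=\{\bar V,\bar H_E\}=\frac32M^3\eta\sin2\xi$, so $e_{v,a}[K]=\frac12\sin2\xi\,\tau_a$. As $\tr(\tau_1\tau_2\tau_3)=-\frac14$, the sum in (\ref{HL}) equals $-\frac32M^3\sqrt\eta\sin^22\xi$. This gives (\ref{u}) and (\ref{eom}).

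The quantity $\varepsilon=\sqrt\eta\,u$ is conserved. If $\varepsilon\ne0$, then $\sqrt\eta\ge|\varepsilon|/\max|u|$, while $d\sqrt\eta/ds=u'/2$ is bounded. Hence the solution is global and stays in $\mathcal U$. Its squared speed is
\begin{align}\label{speed}
\nu^2=\dot\xi^2+\dot\eta^2=\eta\,u'^2+\frac{u^2}{4\eta}=\varepsilon^2\frac{u'^2}{u^2}+\frac{u^4}{4\varepsilon^2}>0,
\end{align}
and $\Delta_s$ is proportional to $\nu(s)$. Since $\dot\xi=-u^2/(2\varepsilon)$, the angle $\xi$ is strictly monotone and tends to zeros of $u$ as $s\to\pm\infty$. There $|u'/u|\to\infty$, so $\nu\to\infty$. Being real analytic, $\nu$ takes the value $\nu(0)$ only finitely often.

In the Euclidean case $\nu^2=4\varepsilon^2\zeta+(1+\zeta)^{-4}/(4\varepsilon^2)$ is strictly convex in $\zeta=\cot^2\xi$. So at most two values of $\zeta$, and at most four times including $s=0$, give $\nu=\nu(0)$.

\section{Action of the operators on wave packets}\label{S:calc}

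Put $\Lambda=1+\sum_e\hat p_e^2$ and $\|\psi\|_l=\|\Lambda^l\psi\|$ for $l=0,1,2,\dots$. All estimates below are uniform for $m$ in compact subsets of $\mathcal U$ and for profiles in bounded subsets of Schwartz space. We write $y=x/\sqrt t$ and $\hat Z=(y,-i\partial_y)$. On a packet (\ref{packet}), $x$ acts as $\sqrt t\,y$ and $J^{-1/2}(-it\partial_x)J^{1/2}$ acts as $p-i\sqrt t\,\partial_y$. The terms in which $\chi$ is differentiated are $\Oh(t^\infty)$, because $\phi$ decays rapidly. In particular,
\begin{align}\label{iso}
\|I_m\phi\|_l=\Oh(1),\qquad\langle I_m\phi,I_m\phi'\rangle=\langle\phi,\phi'\rangle+\Oh(t^\infty).
\end{align}

We call a $t$-dependent operator $\hat O$ on smooth wave functions \emph{regular with symbol} $O\in C^\infty(\mathcal U)$ if it has the following two properties.

(i) There is an integer $b\ge0$ such that $\|\hat O\psi\|_l\le c_l\,t^{-b}\|\psi\|_{l+b}$ for all $l$.

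(ii) For all $N$ and $l$,
\begin{align}\label{reg}
\Big\|\hat OI_m\phi-\sum_{r<N}t^{r/2}I_mO_r\phi\Big\|_l=\Oh(t^{N/2}).
\end{align}
Here $O_r$ is a Weyl-ordered polynomial in $\hat Z$ whose coefficients are smooth in $m$ and independent of $t$. It contains only the degrees $r,r-2,\dots$, and its part of degree $r$ is the Taylor term of degree $r$ of $O$ in the coordinates $Z$.

Thus $O_0=O(m)$, $O_1=dO_m\cdot\hat Z$, and $O_2$ is the quadratic Taylor term plus a constant. We show in three steps that $\hat H_E$ and $\hat H_L$ are regular.

\textit{Holonomies and fluxes.} Property (i) holds because holonomies are bounded and shift spins by $1/2$, while fluxes commute with $\Lambda$ and are dominated by it. For a holonomy, (ii) is Taylor's theorem in $x=\sqrt t\,y$. A flux is $-it$ times a vector field $X^b(x)\partial_b$ that preserves the Haar measure. Conjugation with $J^{1/2}$ turns it into the symmetrized product of $X^b$ and $-it\partial_b$. On the profile it therefore acts as the symmetrized product of $X^b(\sqrt t\,y)$ and $p_b-i\sqrt t\,\partial_{y^b}$. This is Weyl ordered, and Taylor's theorem gives (ii).

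\textit{Products and commutators.} Let $\hat O$ and $\hat O'$ be regular. Property (i) clearly passes to $\hat O\hat O'$ and to $[\hat O,\hat O']/(it)$. Expand $\hat O'I_m\phi$ to order $N+2b$. Then apply (i) for $\hat O$ to the remainder and (ii) to the other terms. This gives (\ref{reg}) for $\hat O\hat O'$, with coefficients $\sum_{r_1+r_2=r}O_{r_1}O'_{r_2}$.

The product of two homogeneous Weyl-ordered polynomials of degrees $d_1,d_2$ contains only the degrees $d_1+d_2$, $d_1+d_2-2,\dots$, and its top part is the ordinary product. Their commutator starts at degree $d_1+d_2-2$ with $i$ times the Poisson bracket. Hence $\hat O\hat O'$ is regular with symbol $OO'$. In the commutator the orders $t^0$ and $t^{1/2}$ vanish, since $O_0$ and $O'_0$ are numbers. The coordinates $Z$ are canonical, so $[\hat O,\hat O']/(it)$ is regular with symbol $\{O,O'\}$.

\textit{The volume.} This step uses the idea of \cite{GT}. The operator $\hat Q_v$ is regular and commutes with $\Lambda$. So $|\lambda|^{1/2}\le1+|\lambda|$ gives (i) for $\hat V_v$. Let $q=Q_v(m)\ne0$, and let $T_N$ be the Taylor polynomial of degree $N-1$ of $|\lambda|^{1/2}$ at $q$, where $N\ge1$. Then
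\begin{align}
\big||\lambda|^{1/2}-T_N(\lambda)\big|\le c\,|\lambda-q|^N\qquad\text{for all real }\lambda .
\end{align}
Near $q$ this is Taylor's theorem, and elsewhere it follows by comparing the growth of the two sides. The spectral theorem now gives
\begin{align}
\|(\hat V_v-T_N(\hat Q_v))I_m\phi\|_l\le c\,\|(\hat Q_v-q)^NI_m\phi\|_l=\Oh(t^{N/2}),
\end{align}
because the expansion of each factor $\hat Q_v-q$ starts at order $t^{1/2}$. For the same reason, the coefficients of order $r<N$ of $T_N(\hat Q_v)$ do not depend on $N$. Their top parts are the Taylor terms of $T_N(Q_v)$, which agree with those of $|Q_v|^{1/2}$. Thus $\hat V_v$ is regular with symbol $|Q_v|^{1/2}$.

The sums in (\ref{HE}) and (\ref{HL}), and their adjoints, are built by finitely many of these operations, and their symbols are real. Hence $\hat H$ is regular with symbol $H$, for any ordering of the factors.

\section{Coherent states as wave packets and derivation of Eq.~(\ref{var})}\label{S:gcs}

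Consider one edge, with $\eta=|p|>0$ and $g=e^xh$, $|x|\le2\pi$. The argument of $\rho_t$ in (\ref{gcs}) is $e^{ip}e^{-x}$. Its eigenvalues are $e^{\pm i\theta/2}$, where
\begin{align}\label{theta}
\cos\frac\theta2=\cosh\frac\eta2\cos\frac{|x|}2+i\,\frac{x_\parallel}{|x|}\sinh\frac\eta2\sin\frac{|x|}2 .
\end{align}
As in \cite{TW}, Poisson summation gives
\begin{align}\label{poisson}
\rho_t=c_t\sum_{\ell\in\mathbb Z}\frac{\theta+4\pi\ell}{\sin(\theta/2)}\,e^{-(\theta+4\pi\ell)^2/2t},\qquad c_t>0 .
\end{align}

The right hand side of (\ref{theta}) lies in the filled ellipse with semi-axes $\cosh\frac\eta2$ and $\sinh\frac\eta2$. Every solution therefore has $|{\rm Im}\,\theta|\le\eta$. So ${\rm Re}\,\theta^2\ge-\eta^2$, with equality only for $\theta=\pm i\eta$, which forces $x=0$. Outside any neighbourhood of $x=0$, compactness gives ${\rm Re}\,\theta^2\ge-\eta^2+\delta$ with $\delta>0$ for all solutions, and this persists for nearby complex values of $\cos\frac\theta2$. The function $\rho_t$ is entire in $\cos\frac\theta2$. Cauchy's formula, on small circles avoiding $\pm1$, shows that in this region $\rho_t$ and all its derivatives are exponentially small relative to $c_te^{\eta^2/2t}$.

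Near $x=0$ we take the analytic branch with $\theta(0)=-i\eta$. The terms with $\ell\ne0$ are exponentially small in the same sense. Solving (\ref{theta}) to second order gives $\theta=-i\eta+x_\parallel+\frac i4\coth\frac\eta2\,x_\perp^2+\Oh(|x|^3)$, that is,
\begin{align}
\theta^2=-\eta^2-2i\,p\cdot x+x_\parallel^2+a\,x_\perp^2+\Oh(|x|^3),\qquad a=\frac\eta2\coth\frac\eta2\ge1 .
\end{align}
Substitute $x=\sqrt t\,y$, and expand the amplitude $J^{1/2}\theta/\sin\frac\theta2$ and the exponential of the cubic remainder in powers of $\sqrt t$. On a small fixed neighbourhood of $x=0$, the error after $N$ terms is bounded by $t^{N/2}e^{-|y|^2/4}$ times a polynomial in $|y|$, and so are its $y$-derivatives. The expression is invariant under $(\sqrt t,y)\to(-\sqrt t,-y)$, so the $r$th coefficient has parity $(-1)^r$. In particular, the expansion of the squared norm contains only integer powers of $t$. Taking the product over the edges and normalizing, we obtain
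\begin{align}\label{gcsexp}
\Big\|\Psi^t_m-\sum_{r<N}t^{r/2}I_m(P_r\varphi_m)\Big\|_l=\Oh(t^{N/2}),\qquad\varphi_m\propto\prod_ee^{-(y_{e\parallel}^2+a_ey_{e\perp}^2)/2}.
\end{align}
Here $P_0=1$, the $P_r$ are polynomials of parity $(-1)^r$, and $\varphi_m$ is the normalized Gaussian with metric (\ref{metric}).

By (\ref{reg}) and (\ref{gcsexp}),
\begin{align}
(\hat H-H(m))\Psi^t_m=\sqrt t\,I_mH_1\varphi_m+t\,I_m(H_2+H_1P_1)\varphi_m+\Oh(t^{3/2}).
\end{align}
The first profile is odd and the second is even. So the squared norm of this vector is $t\|H_1\varphi_m\|^2+\Oh(t^2)$, and $\langle\hat H\rangle-H(m)=\Oh(t)$. The symmetrized covariance of $\hat Z$ in $\varphi_m$ is $\frac12\met_m^{-1}$. With the Hamiltonian vector field $X_H=(\partial_kH,-\partial_xH)$ we find
\begin{align}\label{varH}
(\Delta_{\Psi^t_m}\hat H)^2=\frac t2\,\met_m(X_H,X_H)+\Oh(t^2).
\end{align}
Near $m$ the flux of an edge is
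\begin{align}\label{fluxlin}
p+k+\tfrac12\,x\times p+\Oh(|Z|^2).
\end{align}
At an isotropic point, $X_H$ therefore has only the components $x_\parallel=-\dot\xi$ and $k_\parallel=\dot\eta$ on each edge. Hence
\begin{align}\label{XH}
\met_m(X_H,X_H)=3M^3\nu^2 .
\end{align}
Multiplying (\ref{varH}) by $2\hbar\beta/(\kappa t)$ gives (\ref{var}).

For the comparison with the QSL, note that the unnormalized edge state is holomorphic in $z$. Its squared norm is $\rho_{2t}(e^{2ip})$, which by (\ref{poisson}) is proportional to $\eta\,e^{\eta^2/t}/\sinh\eta$ up to exponentially small terms. The Fubini--Study metric is $\partial_z\partial_{\bar z}$ of the logarithm of the squared norm. So $(\partial_sA)^2=3M^3\nu^2(1/2t+\Oh(1))$ at $s=0^+$. By (\ref{time}), this is the statement made below (\ref{var}).

\section{Derivation of Eqs.~(\ref{prop}) and (\ref{eff})}\label{S:prop}

Let $m(s)=(h(s),p(s))$ and $\omega=\dot hh^{-1}$. The packet (\ref{packet}) depends on $h$ only through $e^x=gh^{-1}$. For a fixed profile this gives
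\begin{align}
it\,\partial_s(I_{m(s)}\phi)=\hat B\,I_{m(s)}\phi,\qquad\hat B=-itL_\omega-\dot p\cdot x ,
\end{align}
where the vector field $L_\omega$ generates $e^x\mapsto e^xe^{\sigma\omega}$. This vector field preserves the Haar measure. By the first step of Sec.~\ref{S:calc}, $\hat B$ obeys (\ref{reg}) with the symbol $B=(p+k)\cdot L_\omega(x)-\dot p\cdot x$.

The same function describes the motion of the coordinates. A fixed point of phase space, seen in the coordinates $Z$ centred at $m(s)$, moves according to $\dot x=-L_\omega=-\partial_kB$ and $\dot k=\partial_xB$. In these coordinates the classical flow is thus generated by $D=H-B$.

Let $D_r$ be the coefficients (\ref{reg}) of $\hat H-\hat B$. They are symmetric operators, by (\ref{iso}) and the symmetry of $\hat H-\hat B$. Since $Z=0$ is a classical solution, $D_1=0$. The coefficient $D_2$ is, up to a real constant, the Weyl quantization of the quadratic Hamiltonian that generates $F(s)$. Such an operator has a unitary propagator $U(s)$ which preserves Schwartz space and parity, maps Gaussians to Gaussians, and satisfies $U^\dagger\hat ZU=F\hat Z$ \cite{CR}.

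Set $S(s)=-\int_0^sD_0\,ds'$ and solve successively
\begin{align}\label{transport}
i\dot\phi_r=D_2\phi_r+\sum_{j=1}^rD_{j+2}\,\phi_{r-j},\qquad\phi_r(0)=P_r\varphi_{m(0)} .
\end{align}
For $r=0$ we get $\phi_0=U\varphi_{m(0)}$, whose Wigner function is that of $\varphi_{m(0)}$ composed with $F^{-1}$. For $r\ge1$,
\begin{align}
\phi_r(s)=U(s)\Big[\phi_r(0)-i\int_0^s\!ds'\,U^\dagger(s')\sum_{j=1}^rD_{j+2}(s')\,\phi_{r-j}(s')\Big].
\end{align}
Conjugation by $U$ maps polynomials in $\hat Z$ to polynomials of the same degree and parity. By induction, $\phi_r$ is $\phi_0$ times a polynomial of parity $(-1)^r$ that depends smoothly on $s$.

Let $\Xi_s=e^{iS/t}\sum_{r<N}t^{r/2}I_{m(s)}\phi_r(s)$. This is a smooth function of $s$ and $g$, and
\begin{align}\label{residual}
(\hat H-it\partial_s)\,\Xi_s=e^{iS/t}\sum_{r<N}t^{r/2}\Big[(\hat H-\hat B-D_0)I_{m(s)}\phi_r-it\,I_{m(s)}\dot\phi_r\Big]=\Oh(t^{N/2+1}).
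\end{align}
Indeed, when (\ref{reg}) is inserted, the orders $t^0$ and $t^{1/2}$ vanish. The order $t^{1+r/2}$ vanishes for $r<N$ by (\ref{transport}). Inequality (\ref{duhamel}), with $t$ in place of $\hbar$, now gives $\|e^{-is\hat H/t}\Xi_0-\Xi_s\|=\Oh(t^{N/2})$ for every self-adjoint extension. By (\ref{gcsexp}), $\|\Xi_0-\Psi^t_{m(0)}\|=\Oh(t^{N/2})$. This proves (\ref{prop}).

In (\ref{eff}), the boundedness of $f$ lets us replace $\Phi(\tau)$ by $I_{m(s)}\phi_0$ at the cost of $\Oh(\sqrt t)$. Let $o=O(m(s))$, and let $c$ be the Lipschitz constant of $f$. The spectral theorem and (\ref{reg}) give
\begin{align}
\|(f(\hat O)-f(o))I_{m(s)}\phi_0\|\le c\,\|(\hat O-o)I_{m(s)}\phi_0\|=\Oh(\sqrt t).
\end{align}
This proves (\ref{eff}) for every self-adjoint operator whose restriction to smooth wave functions is regular.

\section{Derivation of Eqs.~(\ref{W0}), (\ref{bound}) and (\ref{rate})}\label{S:fid}

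Use (\ref{prop}) and (\ref{gcsexp}) with $N=2$. The terms of order $\sqrt t$ in the overlap vanish by parity, so $W=|\langle\phi_0(s),\varphi_{m(s)}\rangle|^2+\Oh(t)$. The squared overlap of two states is $(2\pi)^n$ times the integral of the product of their Wigner functions. The metric of a Gaussian state is a positive symplectic matrix, so it has determinant one. Hence
\begin{align}
W_0=2^n\det\big(\met_{m(0)}+F^T\met_{m(s)}F\big)^{-1/2}=\prod_{i=1}^{2n}\sqrt{\frac2{1+\lambda_i^2}} .
\end{align}
The $\lambda_i$ are the ordinary singular values of the symplectic matrix $\met_{m(s)}^{1/2}F\met_{m(0)}^{-1/2}$, and so they come in pairs $\lambda,1/\lambda$. Their product is one, which gives (\ref{W0}). The determinant shows that $W_0$ is smooth in $s$. It is maximal at $s=0$, so $W_0=1-\Oh(s^2)$.

The linearized flow of an autonomous system maps $X_H(m(0))$ to $X_H(m(s))$. By (\ref{XH}), it stretches this vector by $\varrho=\nu(s)/\nu(0)=\Delta_s/\Delta_0$. Therefore $1/\lambda_{\max}\le\varrho\le\lambda_{\max}$. The pair $\lambda_{\max}^{\pm1}$ contributes to (\ref{W0}) the factor
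\begin{align}
\frac{2\lambda_{\max}}{1+\lambda_{\max}^2}\le\frac{2\varrho}{1+\varrho^2},
\end{align}
and every other factor is at most one. This is (\ref{bound}).

For (\ref{rate}) we decompose the linearized equations into Fourier modes, as is done in lattice cosmological perturbation theory \cite{HLL}. For large $M$, the function $H$ is the sum of the translates of one $M$-independent function of finitely many edges, and $B$ is a sum of single-edge terms. The trajectory $z(s)$ does not depend on $M$. So the Hessian of $D$ is translation invariant, has finite range, and has $M$-independent coefficients. It follows that $F(s)$ splits into $18\times18$ blocks $F_{\mathbf q}(s)$ with $\mathbf q\in(2\pi/M)\mathbb Z_M^3$.

Each block solves a linear differential equation whose coefficients are trigonometric polynomials in $\mathbf q$. Thus $F_{\mathbf q}(s)$ is the restriction of an invertible, continuous, $M$-independent matrix function on the torus $[0,2\pi]^3$. The metric (\ref{metric}) is the same on all blocks. In terms of the singular values $\lambda_i(\mathbf q)$ of a block,
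\begin{align}\label{riemann}
-\ln W_0=\sum_{\mathbf q}\gamma(\mathbf q),\qquad\gamma(\mathbf q)=\frac12\sum_i\ln\frac{1+\lambda_i(\mathbf q)^2}{2\lambda_i(\mathbf q)} .
\end{align}
The function $\gamma$ is continuous and non-negative. The Riemann sums therefore converge, and $\Gamma=(2\pi)^{-3}\int\gamma\,d^3q$. The vector $X_H$ lies in the block $\mathbf q=0$. If $\varrho\ne1$, this block is not an isometry, so $\gamma(0)>0$. By continuity $\Gamma>0$.

\section{Gauge-invariant states}\label{S:gauss}

Projected GCS were studied kinematically in \cite{BT}. Here we need the overlap of two projected packets with arbitrary profiles. Let $m$ be isotropic, and let $d=3M^3$ be the dimension of the gauge group. The stabilizer of $m$ consists of the two constant transformations $\pm1$. Indeed, the fluxes at each vertex span $\mathbb R^3$, which leaves only a sign per vertex, and the holonomies force neighbouring signs to agree. These two transformations act trivially on $\mathcal H$.

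Since $G_v(m)=0$, the expansion (\ref{reg}) of $\hat G$ starts with $\sqrt t\,G_1$, where $G_1=dG\cdot\hat Z$. The $d$ components of $G_1$ commute, because the Poisson brackets of the constraints vanish at $m$. They are linearly independent, because the stabilizer is discrete. We claim that, with a constant $c>0$,
\begin{align}\label{proj}
\lim_{t\to0}t^{-d/2}\langle I_m\phi,\Pi I_m\phi'\rangle=c\int_{\mathbb R^d}\frac{d\mu}{(2\pi)^d}\,\langle\phi,e^{i\mu\cdot G_1}\phi'\rangle=c\,\langle\phi,\delta(G_1)\phi'\rangle .
\end{align}

To prove this, write $\Pi$ as the Haar average of the gauge transformations $\hat T$. Near $\pm1$, parametrize them as $e^{i\mu\cdot\hat G/\sqrt t}$. The Haar measure then supplies the factor $t^{d/2}$. For fixed $\mu$, (\ref{duhamel}) and (\ref{reg}) give $e^{i\mu\cdot\hat G/\sqrt t}I_m\phi'=I_me^{i\mu\cdot G_1}\phi'+\Oh(\sqrt t)$.

It remains to dominate the integrand. Let $\hat f$ be a flux component, or the real or imaginary part of a holonomy entry. Let $f$ and $f'$ be its values at $m$ and at the transformed point $Tm$. These operators transform linearly among themselves. Hence $(\hat f-f)^rI_m\phi$ and $(\hat f-f')^r\hat TI_m\phi'$ have norm $\Oh(t^{r/2})$, uniformly in $T$. Expanding $(f-f')^N=((\hat f-f')-(\hat f-f))^N$ inside the scalar product, we obtain
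\begin{align}
|\langle I_m\phi,\hat TI_m\phi'\rangle|\le c_N\big(1+|Tm-m|/\sqrt t\big)^{-N},
\end{align}
where $|Tm-m|$ is the largest of the differences $|f-f'|$. The orbit map embeds the compact gauge group modulo $\pm1$. So $|Tm-m|$ is at least a constant times the distance of $T$ from $\pm1$. Dominated convergence gives (\ref{proj}), and the same bound gives $\|\Pi I_m\phi\|=\Oh(t^{d/4})$ uniformly.

Next, choose linear canonical coordinates $(x',x'',k',k'')$ in which $dG=x'$. The gauge directions are then the $k'$ directions, and $\langle\phi,\delta(G_1)\phi'\rangle$ is the scalar product of the restrictions of the profiles to $y'=0$. The Gaussian $e^{-y\cdot(X+iY)y/2}$ has the metric
\begin{align}
x\cdot Xx+(k+Yx)\cdot X^{-1}(k+Yx).
\end{align}
Set $x'=0$ and minimize over $k'$. By the Schur complement formula, the result is the same expression in $(x'',k'')$, with $X$ and $Y$ replaced by their $y''$ blocks. The restriction of a Gaussian is thus a nonzero Gaussian, and its metric is the quotient metric on the reduced space $\mathcal N=\ker dG/\{\text{gauge directions}\}$. In particular, $\|\Pi\Psi^t_m\|$ is of exact order $t^{d/4}$.

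The projector commutes with $\hat H$ on smooth wave functions, so $\Pi\Xi_s$ also obeys the estimate (\ref{residual}). Take $N\ge d/2+1$ and apply (\ref{duhamel}) in $\Pi\mathcal H$. This yields
\begin{align}
e^{-is\hat H/t}\,\Pi\Psi^t_{m(0)}=e^{iS/t}\,\Pi I_{m(s)}\phi_0(s)+\Oh(t^{d/4+1/2}).
\end{align}
After normalization, this is (\ref{prop}) with $N=1$. By (\ref{proj}), the fidelity tends to that of the normalized restrictions of $\phi_0(s)$ and $\varphi_{m(s)}$. Since $H$ is gauge invariant, $F(s)$ preserves $\ker dG$ and the gauge directions. It induces a symplectic map between the reduced spaces, and this map transports the quotient metric. The computation of Sec.~\ref{S:fid} now gives the product (\ref{W0}) for the induced map.

The vector $X_H$ lies in $\ker dG$. It is also $\met$-orthogonal to the gauge directions. To see this, note that by (\ref{fluxlin}) a gauge variation has $k_\parallel=0$ and $x_\parallel=\mu^a_v-\mu^a_{v+a}$ on the edge $(v,a)$, and the latter sums to zero over the lattice. So the quotient norm of $X_H$ is still (\ref{XH}), and (\ref{bound}) follows as before.

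Finally, in each Fourier block the gauge directions form the range of an $18\times3$ matrix that is continuous in $\mathbf q$. It has rank three for every $\mathbf q$, because the flux variations $\mu_v\times p_{v,a}$ determine $\mu_v$. The kernel of $dG$ is the symplectic complement of this range. The reduced blocks therefore have constant dimension twelve, and their quotient metrics and induced maps are continuous in $\mathbf q$. Hence (\ref{riemann}) holds for them with a continuous function $\gamma\ge0$. If $\varrho\ne1$, then $\gamma(0)>0$ and the rate is positive.

\section{Derivation of Eq.~(\ref{uniform})}\label{S:uni}

Let $M$ be even. The $M^3/2$ vertices with even coordinate sum share no edges. In the product state $\Psi^t_z$, the commuting observables $\hat G_v^2/t$ at these vertices are thus independent and identically distributed. Their common law does not depend on $M$.

We first determine the limit of this law. By (\ref{metric}) and (\ref{fluxlin}), the components of the linearized flux of an edge are uncorrelated in $\varphi_m$. The parallel component has variance $\frac12$, and each perpendicular component has variance
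\begin{align}
\frac a2+\frac{\eta^2}{8a}=\frac\eta2\coth\eta .
\end{align}
The same holds for the flux at the other end of the edge, because $g\mapsto g^{-1}$ turns the edge state with label $z$ into the one with label $-z$. Each axis is parallel to two of the six edges at a vertex. So the three commuting components of $G_1$ at $v$ are independent centred Gaussians of variance $\sigma^2=1+2\eta\coth\eta$. By (\ref{reg}) and (\ref{gcsexp}), all moments of $\hat G_v^2/t$ converge to those of $\sigma^2$ times a chi-squared variable with three degrees of freedom. That law is determined by its moments, so the laws converge weakly.

The limiting densities $P$ and $P'$ for $z$ and $z'$ satisfy
\begin{align}
\int_0^\infty\sqrt{PP'}=\Big(\frac{2\sigma\sigma'}{\sigma^2+\sigma'^2}\Big)^{3/2}<w^{3/2}.
\end{align}
Choose a finite partition of $[0,\infty)$ into intervals whose probabilities satisfy $\sum_b\sqrt{P_bP'_b}<w^{3/2}$. By weak convergence, this inequality also holds for the exact laws when $t<t_0$, and $t_0$ does not depend on $M$.

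Let $\hat\Theta_{\mathbf b}$ be the joint spectral projectors of the $M^3/2$ observables for this partition. They commute with $\hat U$. The Cauchy--Schwarz inequality and independence give
\begin{align}
|\langle\Psi^t_{z'},\hat U\Psi^t_z\rangle|\le\sum_{\mathbf b}\|\hat\Theta_{\mathbf b}\Psi^t_{z'}\|\,\|\hat\Theta_{\mathbf b}\Psi^t_z\|\le\big(w^{3/2}\big)^{M^3/2}.
\end{align}
Squaring yields (\ref{uniform}). Since $\eta\coth\eta$ is strictly increasing for $\eta>0$, the choice $w<1$ is possible whenever $\eta'\ne\eta$.

\end{document}
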